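\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\ML}{\mathrm{ML}}

\begin{document}
\title[Contact structures at infinity]{Contact structures at infinity and
additive group actions on affine surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smooth complex affine surfaces whose contact structure at
infinity is universally tight. The proof uses the graph structure of the
boundary at infinity and of its finite covers. We deduce that the existence of
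a non-trivial algebraic action of $(\C,+)$, and the triviality of the
Makar-Limanov invariant, are biholomorphic invariants of a smooth affine
surface, and even symplectic invariants.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Ga$ is the group $(\C,+)$ and $U$ is a smooth connected affine
surface over $\C$. A \emph{completion} of $U$ is a pair $(S,D)$, where $S$ is
a smooth projective surface, $D$ is a simple normal crossing divisor and
$U=S\setminus D$. We attach three objects to $U$:

\begin{itemize}
\item The Makar-Limanov invariant $\ML(U)$, which is the ring of regular
functions invariant under all algebraic $\Ga$-actions. The surface is \emph{of
class $\ML_i$} if this ring has transcendence degree $i$. Thus the class
$\ML_2$ consists of the surfaces with no non-trivial $\Ga$-action. The
surfaces of class $\ML_0$ are the Gizatullin surfaces.
\item The boundary at infinity $Y$, which is the intersection of
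$U\subset\C^n$ with a large sphere. Its fundamental group is denoted by
$\pi(U)$.
\item The contact structure $\xi$ formed by the complex lines tangent to $Y$.
We say that $U$ is \emph{universally tight at infinity} if the lift of $\xi$
to the universal cover of $Y$ is tight.
\end{itemize}

Biholomorphic affine surfaces need not be isomorphic \cite{FM}, and a
biholomorphism need not carry algebraic actions to algebraic actions. This
raises the question whether the class of $U$ is determined by the complex
manifold underlying $U$. The aim of this paper is to prove that it is.

Ramanujam characterized $\C^2$ topologically \cite{R}. The class $\ML_0$ is
characterized by the shape of $D$ (\cite{Gi}, \cite{Be}, \cite{Du}), and
Gurjar and Miyanishi related it to the group $\pi(U)$ \cite{GM}. But this
group does not determine the class. For $b\geq2$, the Danielewski surface
$xy^b=z^2-1$ is of class $\ML_1$, the complement of an ample section of square
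$2b$ in a Hirzebruch surface is of class $\ML_0$, and both have
$\pi(U)=\Z/2b$ (see \cite{Fi} for the first one). Algebraic deformations of
surfaces with $\Ga$-actions are studied in \cite{FKZ} and \cite{GMM}. The
closest invariance result we know is due to McLean \cite{Mc2}: being covered
by affine lines is a symplectic invariant. It does not separate the classes,
since each of the three contains surfaces covered by affine lines.

The missing information is carried by $\xi$. For the link of a normal surface
singularity, the analogous contact structure is always universally tight, by a
theorem of Lekili and Ozbagci \cite{LO}. At infinity there are exceptions, and
we find all of them. If $U$ has a non-trivial $\Ga$-action, it has a
\emph{ruled completion} (Subsection \ref{ruled}). There, $D$ is the union of a
section $H$ of a $\mathbb P^1$-fibration, of some smooth fibers, and of trees
$B_1,\dots,B_m$ contained in singular fibers.

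\medskip\noindent
{\bf Theorem \ref{tight}.} {\it A surface of class $\ML_2$ is universally
tight at infinity. A surface with a ruled completion is universally tight at
infinity if and only if each $B_j$ is a chain attached to $H$ at one of its
ends.}
\medskip

This leads to a description of the classes by the contact manifold $(Y,\xi)$.

\medskip\noindent
{\bf Theorem \ref{classes}.} {\it The surface $U$ is of class $\ML_0$ if and
only if it is universally tight at infinity and $\pi(U)$ is finite cyclic. It
is of class $\ML_2$ if and only if it is universally tight at infinity and
$\pi(U)$ is neither cyclic nor a non-trivial free product.}

\medskip\noindent
{\bf Theorem \ref{invariance}.} {\it Two smooth affine surfaces which are
biholomorphic, or only symplectomorphic, belong to the same class $\ML_i$.}
\medskip

The proof of Theorem \ref{tight} has two parts. In the tight cases, we cut $Y$
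into Seifert pieces and follow the Reeb flow in each of them, or we degenerate
a neighborhood of $D$ to a linear model. The description of Reeb orbits near a
divisor by meridians goes back to Seidel \cite{Se} and McLean \cite{Mc1}. In
the other cases, we pull back the graph structure of $Y$ by a finite cover
ramified along $D$. Upstairs the Hodge index theorem no longer constrains the
divisor, and this leaves enough freedom to produce a Legendrian unknot which
violates the Thurston--Bennequin inequality. The cases which escape this
construction are settled by a computation of characteristic numbers.

Contact boundaries of concave neighborhoods of divisors were studied by Li and
Mak \cite{LM}. Cycles of spheres are treated by Li, Mak and Min \cite{LMM},
and chains of spheres by Marinkovi\'c, Nelson, Rechtman, Starkston, Tanny and
Wang \cite{M+}. Our Legendrian unknot is of the same kind as those which
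appear in the toric models of \cite{M+} when the moment angle exceeds $\pi$.
Van Why \cite{VW} develops a contact version of the plumbing calculus for
these boundaries.

\section{The end and its contact structure}

In this section, we show that tightness at infinity can be tested with any
plurisubharmonic function, and we construct functions adapted to a divisor.

\begin{para}\label{facts}
We use the following results on closed connected cooriented contact
$3$-manifolds.

\begin{itemize}
\item[(F1)] In a tight manifold, a Legendrian unknot has Thurston--Bennequin
invariant at most $-1$ \cite{E2}.
\item[(F2)] A symplectically fillable manifold is tight \cite{E1}. The
strictly pseudoconvex boundary of a compact complex surface is fillable
\cite{BO}.
\item[(F3)] The connected sum of $b\geq0$ copies of $\Sp^1\times\Sp^2$ has a
unique tight contact structure up to contactomorphism. It bounds a Stein
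domain made of a ball and $b$ one-handles (\cite{E2}, \cite{Co}).
\item[(F4)] If the concave boundary of a Stein cobordism is tight, so is its
convex boundary. Indeed, the cobordism is made of Weinstein handles \cite{CE},
and tightness is preserved by handles of index one \cite{Co} and two
\cite{Wa}.
\item[(F5)] If the convex boundary of an exact symplectic cobordism is
overtwisted, then every contact form on its concave boundary has a
contractible closed Reeb orbit (Hofer \cite{Ho}; see \cite{We} for this
formulation). In particular, a contact form with no contractible closed Reeb
orbit defines a tight structure.
\end{itemize}

The $3$-manifolds below are graph manifolds, so their fundamental groups are
residually finite \cite{He}. Hence a contact structure on one of them is
universally tight if and only if its lifts to all finite covers are tight.
\end{para}

\begin{para}\label{ends}
Let $D$ be a compact connected curve in a normal complex surface $N$, with
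$N\setminus D$ smooth. We shrink $N$ around $D$ whenever necessary.

An \emph{end function} is a smooth strictly plurisubharmonic function $\rho$
on $N\setminus D$ which tends to $+\infty$ at $D$ and has no critical point.
For large $c$, the level $Y_c=\{\rho=c\}$ is a closed connected $3$-manifold
with contact form $\alpha=-d\rho\circ J$. By Gray's theorem, the contact
manifold $(Y_c,\ker\alpha)$ does not depend on $c$. We denote it by $Y(\rho)$.

Let $\rho'$ be a second end function. The sets $\{\rho\geq c\}$ and
$\{\rho'\geq c'\}$ form two cofinal decreasing families, and within each
family the inclusions are homotopy equivalences. So all inclusions between
these sets are homotopy equivalences. It follows that the region between a
level of $\rho$ and a much higher level of $\rho'$ is an $h$-cobordism. In
particular, the finite covers of $Y(\rho)$ correspond to those of $Y(\rho')$.
\end{para}

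\begin{proposition}\label{indep}
A finite cover of $Y(\rho)$ is tight if and only if the corresponding cover of
$Y(\rho')$ is tight.
\end{proposition}

\begin{proof}
Choose large $c$ and $c'$ with $\{\rho'\geq c'\}\subset\{\rho>c\}$, and let
$Z=\{\rho\geq c,\ \rho'\leq c'+1\}$. Take $M$ with $c+M>\max_Z\rho$. A
regularized maximum of $\rho$ and $c+M(\rho'-c')$ is strictly plurisubharmonic
on $Z$. It equals the first function near the lower boundary and the second
near the upper boundary. So $Z$ and its finite covers are Stein cobordisms,
and (F4) gives one implication. The other follows by symmetry.
\end{proof}

If $(S,D)$ is a completion of $U\subset\C^n$, the square of the norm is an end
function. Therefore $\pi(U)$ and universal tightness at infinity can be
computed with any end function, and both are invariant under biholomorphisms.

\begin{definition}
The pair $(N,D)$ is \emph{admissible} if the components $D_i$ of $D$ are
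smooth, $D$ has normal crossings at the smooth points of $N$, and at each
singular point of $N$ the pair is the quotient of $(\C^2,\{z=0\})$ by a finite
diagonal cyclic group acting freely off the origin.
\end{definition}

We view $N$ and the $D_i$ as orbifolds, and we call these singular points
\emph{cone points}. Smoothness and local coordinates refer to orbifold charts.

\begin{lemma}\label{rho}
Let $(N,D)$ be admissible and let $A=\sum a_iD_i$ be a $\mathbb Q$-divisor
with $a_i>0$ and $A\cdot D_i>0$ for all $i$. There is an end function $\rho$
such that:
\begin{enumerate}
\item near each point of $D$, we have $\rho=-\sum a_i\log|z_i|^2+\varphi$,
where the $z_i$ are local equations of the components through this point and
$\varphi$ is smooth and strictly plurisubharmonic;
\item near each point of $D_i\cap D_j$, in suitable coordinates,
$$\rho=-a_i\log|z|^2-a_j\log|w|^2+b|z|^2+b'|w|^2,\qquad b,b'>0.$$
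\end{enumerate}
\end{lemma}

\begin{proof}
Fix coordinates $(z,w)$ at each crossing. Let $s_i$ be the canonical section
of $\mathcal O(D_i)$. Choose Hermitian metrics such that, near each crossing,
$\|s_i\|$ equals $|z|$, $|w|$ or $1$. Put $\rho_0=-\sum a_i\log\|s_i\|^2$. The
form $\sqrt{-1}\,\partial\bar\partial\rho_0$ extends to a smooth form $\omega$
on $N$, whose integral on $D_i$ is $2\pi A\cdot D_i>0$. So there are functions
$u_i$ on $D_i$ with $\omega+\sqrt{-1}\,\partial\bar\partial u_i>0$ on $D_i$.

Consider a crossing, where $D_i=\{z=0\}$ and $D_j=\{w=0\}$. Add to $u_i$ the
function $\delta\chi\log(|w|^2+\eta)$, where $\chi$ is a cut-off function and
$0<\eta\leq1$. For $\delta>0$ small, this preserves positivity for every
$\eta$, and it lowers the value at the crossing by any prescribed amount. So
we may assume that $u_i$ and $u_j$ agree at each crossing. Extend them to a
smooth function $u$ on $N$, equal to $u_i(w)+u_j(z)-u_i(0)$ near each
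crossing.

The function $\tau=\prod\|s_i\|^2$ equals $|zw|^2$ near the crossings. At the
other points of $D$, its Levi form is semi-positive with kernel $TD$. Hence
$\rho=\rho_0+u+M\tau$ satisfies (1) for large $M$.

At a crossing, $\varphi=\mathrm{Re}\,h+b|z|^2+b'|w|^2+O(3)$ with $h$
holomorphic. Replacing $z$ by $ze^{-h/2a_i}$ removes $\mathrm{Re}\,h$ and only
changes $b$ and the remainder. Cutting off the remainder in a small ball is a
$C^2$-small change of $\varphi$, and it gives (2). Finally,
$z_i\,\partial\rho/\partial z_i$ tends to $-a_i$ along $D_i$, so $\rho$ has no
critical point near $D$.
\end{proof}

\begin{para}\label{graph}
For such a function and for large $c$, the level $Y_c$ is the boundary of a
tubular neighborhood of $D$. Near a crossing, it is a union of tori on which
$|z|$ and $|w|$ are constant, and
\begin{equation}\label{alpha}
\alpha=2(b|z|^2-a_i)\,d\arg z+2(b'|w|^2-a_j)\,d\arg w .
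\end{equation}
Fix a small $r>0$. We call the thickened torus $Y_c\cap\{|z|,|w|\leq r\}$ a
\emph{neck}. The closure of the complement of the necks has one component
$Y_i$ for each $D_i$. It is a Seifert manifold over the orbifold $D_i^\circ$
obtained from $D_i$ by removing a disc around each crossing. Its regular fiber
is the meridian $\mu_i$ of $D_i$.
\end{para}

\begin{lemma}\label{family}
Let $(N_t,D_t)$ be a holomorphic family of admissible pairs, which is a
product in a chart around each point of $D_0$. Let $\rho_0$ be an end function
on $N_0$ satisfying Lemma \ref{rho}(1). For small $t$, there is an end
function $\rho_t$ on $N_t$ such that $Y(\rho_t)$ is contactomorphic to
$Y(\rho_0)$.
\end{lemma}

\begin{proof}
Write $\rho_0=-\sum a_i\log\|s_i\|^2+u$, and extend the metrics and the smooth
function $u$ to the total space. This defines $\rho_t$. On a fixed compact
neighborhood of $D_0$, the local functions $\varphi$ remain strictly
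plurisubharmonic on the fibers, and $z_i\,\partial\rho_t/\partial z_i$ remains
close to $-a_i$. So for a fixed large $c$ and all small $t$, the function
$\rho_t$ is an end function on $\{\rho_t\geq c\}$. Apply Gray's theorem to the
levels $\{\rho_t=c\}$.
\end{proof}

\section{Completions and additive group actions}

This section collects the algebraic facts that we need. They are essentially
classical (see \cite{Mi}, \cite{Du}, \cite{GM}). For any completion $(S,D)$ of
$U$, the curve $D$ is connected and is the support of an effective ample
divisor \cite{Go}.

A \emph{twig} of $D$ is a chain $D_1,\dots,D_l$ of rational components which
meets the rest of $D$ in exactly one point, this point lying on $D_l$. If all
its curves have square at most $-2$, the twig contracts to a cone point.
Contracting disjoint twigs of this kind gives an admissible pair. The image of
an ample divisor with support $D$ then satisfies the hypotheses of Lemma
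\ref{rho}.

\begin{lemma}\label{tip}
Assume that $D$ is a chain of rational curves, or that a twig of $D$ contains
a curve of non-negative square. After blowing up and down in the boundary, $D$
has a rational component $F$ with $F^2=0$ and $F\cdot(D-F)=1$, and a chain
remains a chain. Moreover, $U$ has a non-trivial $\Ga$-action.
\end{lemma}

\begin{proof}
Suppose that $D$ is a chain. It is not negative definite, so after contracting
$(-1)$-curves it contains a curve of non-negative square. If it is then
irreducible, its square is positive and we blow up one of its points. We are
thus reduced to a twig containing a curve $D_i$ with $D_i^2\geq0$.

Let $D_{i+1}$ be the next component. Blowing up repeatedly on this side, we
obtain $D_i^2=0$. Suppose $i>1$. Blowing up one of the two crossings on $D_i$
and contracting the strict transform of $D_i$ changes $D_{i-1}^2$ by $1$ or
$-1$, according to the crossing chosen. So we can make $D_{i-1}^2=-1$ and
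contract $D_{i-1}$. This lowers $i$, and we obtain $F$ by induction.

The curve $F$ is a fiber of a $\mathbb P^1$-fibration $q:S\to\overline C$. The
component of $D$ which meets it is a section, and the other components lie in
fibers. Hence there is a non-zero regular function $h$ on the affine curve
$\overline C\setminus q(F)$ such that $U$ is a product $\{h\neq0\}\times\C$
over $\{h\neq0\}$. If $y$ is the coordinate on $\C$, the derivation
$h^n\partial/\partial y$ is regular and locally nilpotent on $U$ for large
$n$.
\end{proof}

\begin{para}\label{ruled}{\bf Ruled completions.}
Conversely, the quotient map of a non-trivial $\Ga$-action is a morphism from
$U$ to an affine curve with general fiber $\C$. It extends to a
$\mathbb P^1$-fibration $q:S\to\overline C$ on a completion. A $(-1)$-curve of
$D$ contained in a fiber meets at most two other components of $D$, so it can
be contracted. We obtain a \emph{ruled completion}:
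$$D=H+F_1+\dots+F_k+B_1+\dots+B_m,\qquad k\geq1,\quad m\geq0 .$$
Here $H$ is a section and the $F_i$ are smooth fibers. The $B_j$ lie in
distinct fibers, of which they are non-empty proper parts. Each $B_j$ is a
negative definite tree of rational curves of square at most $-2$, and it meets
$H$ once. We denote by $g$ the genus of $H$.

The tree $B_j$ is the exceptional curve of the minimal resolution of a normal
singular point $P_j$. Let $L_j$ be the link of $P_j$. The group $H_1(L_j)$ is
finite, and $\pi_1(L_j)\neq1$ by Mumford's theorem \cite{Mu}.

As $F_i^2=0$, the piece of $Y$ over $F_i$ is a solid torus whose meridian disc
is bounded by the fiber $\mu_H$. The splitting move of the plumbing calculus
\cite[Proposition 2.1]{N} gives, up to orientations,
\begin{equation}\label{sum}
Y\cong L_1\,\#\cdots\#\,L_m\ \#\ (2g+k-1)(\Sp^1\times\Sp^2).
\end{equation}
The part of $Y$ lying over $B_j$ is the exterior of the knot $H\cap L_j$. Its
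fundamental group maps onto the free factor $\pi_1(L_j)$ of $\pi(U)$ by
killing $\mu_H$.
\end{para}

\begin{proposition}\label{giz}
The surface $U$ is of class $\ML_0$ if and only if it has a ruled completion
with $g=0$, $k=1$ and $m\leq1$, in which $B_1$, if present, is a twig.
\end{proposition}

\begin{proof}
By \cite{Gi}, \cite{Be} and \cite{Du}, $U$ is of class $\ML_0$ if and only if
it is not isomorphic to $\C^*\times\C$ and can be completed by a chain of
rational curves. For a ruled completion as in the statement, $D$ is a chain,
and $\pi(U)$ is finite by \eqref{sum}. So $U$ is of class $\ML_0$.

Conversely, let $U$ be of class $\ML_0$. By Lemma \ref{tip}, it is completed
by a chain $F+H+B$, where $F$ is a fiber, $H$ is a section and $B$ is
contained in a fiber. If $B$ were a whole fiber, $U$ would have a non-constant
unit. This is impossible, because units are invariant under $\Ga$-actions. It
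remains to contract the $(-1)$-curves in $B$.
\end{proof}

\section{Universal tightness at infinity: the proof}

\begin{theorem}\label{tight}
Let $U$ be a smooth affine surface.
\begin{enumerate}
\item If $U$ is of class $\ML_2$, it is universally tight at infinity.
\item If $(S,D)$ is a ruled completion of $U$, then $U$ is universally tight
at infinity if and only if every $B_j$ is a twig of $D$.
\end{enumerate}
\end{theorem}

\begin{para}{\bf Outline of the proof.}
\begin{itemize}
\item In Subsection \ref{cone}, we degenerate a neighborhood of $D$ to a
linear model when $D$ has a central component.
\item Proposition \ref{rigid} proves (1) in a stronger form, which is needed
in Section 5. Proposition \ref{twigs} proves the ``if'' part of (2).
\item In Subsection \ref{covers}, we describe the finite covers of the end of
a ruled completion. Lemma \ref{branches} shows that a cover is overtwisted
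when the preimage of $H$ has two branches through one point. Lemma
\ref{noether} treats the case where this never happens.
\end{itemize}
\end{para}

\begin{para}\label{cone}{\bf The linear model.}
Let $(\overline S,\overline D)$ be an admissible pair obtained from a
completion of $U$ by contracting twigs. Assume that
$\overline D=H+F_1+\dots+F_k$, where either $k=0$, or the completion is ruled
and the contracted twigs are the $B_j$. Let $\nu$ be the normal orbifold line
bundle of $H$.

Consider the deformation of $\overline S$ to the normal cone of $H$. If
$(z,w)$ is a chart with $H=\{z=0\}$, then $(z/t,w,t)$ is a chart of the total
space. The fibers for $t\neq0$ are copies of $\overline S$, and the fiber at
$t=0$ is $\nu$. Over a small disc $\Delta_i$ centered at $q(F_i)$, the surface
is $\mathbb P^1\times\Delta_i$, with coordinates $(z,w)$ and $H=\{z=0\}$.
There we let $z/t$ take the value $\infty$ also for $t=0$.

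We obtain a family as in Lemma \ref{family}. Its members for $t\neq0$ are
neighborhoods of $\overline D$ in $\overline S$. The complement of the divisor
in its central member is a neighborhood of infinity in the total space of
$\nu^{-1}$ over the orbifold curve $C=H\setminus\bigcup F_i$.
\end{para}

\begin{proposition}\label{rigid}
Let $U$ be of class $\ML_2$. Then $U$ is universally tight at infinity, and
$\pi(U)$ is neither cyclic nor a non-trivial free product. If $\pi(U)$ is
infinite, there is an end function $\rho$ such that $Y(\rho)$ has a contact
form with no contractible closed Reeb orbit.
\end{proposition}

\begin{proof}
Choose a completion whose twigs contain no $(-1)$-curve. By Lemma \ref{tip},
$D$ is not a chain of rational curves, and all the curves in its twigs have
square at most $-2$. The maximal twigs are disjoint. Contract them, and let
$(\overline S,\overline D)$ be the resulting admissible pair.

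\smallskip
i) \emph{Assume that $\overline D$ is reducible.} A rational component of
$\overline D$ with a single crossing has at least two cone points, since
otherwise it would belong to a twig. So no $D_i^\circ$ is a disc with at most
one cone point. Hence each $Y_i$ is irreducible with incompressible boundary.
It follows that $Y$ is aspherical, and that the necks and the pieces $Y_i$ are
$\pi_1$-injective. The fundamental group of a closed aspherical $3$-manifold
is neither cyclic nor a non-trivial free product.

Let $\rho$ be given by Lemma \ref{rho}, and let $R$ be the Reeb field of
$\alpha$ on $Y_c$. By \eqref{alpha}, in a neck $R$ is tangent to the tori and
linear on each of them. So a closed orbit lies either in a neck, where it is
essential, or in one piece $Y_i$.

Choose $n\geq1$ such that $nD_i$ is a Cartier divisor. As $D_i^\circ$ has
non-empty boundary, $\mathcal O(nD_i)$ is smoothly trivial near $D_i^\circ$. A
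trivialization gives a smooth function $f$ which, in each chart with
$D_i=\{z=0\}$, is the product of $z^n$ by a smooth nowhere vanishing function.
The Levi form of $\rho$ extends across $D$ as a K\"ahler metric, and $R$ is a
positive multiple of $J\nabla\rho$ for this metric. Near $D_i^\circ$ we have
$\nabla\rho=-2a_i\nabla\log|z|+O(1)$. Therefore
$$d\arg f\,(J\nabla\rho)=-2na_i\,\big|\nabla\log|z|\big|^2+O(|z|^{-1}).$$
The first term has order $|z|^{-2}$. So, for large $c$, the closed form
$d\arg f$ is negative on $R$ everywhere on $Y_i$. A closed orbit in $Y_i$ is
then non-trivial in $H_1(Y_i)$, hence in $\pi_1(Y)$.

Thus $\alpha$ has no contractible closed orbit. The same holds in every finite
cover, and (F5) gives universal tightness.

\smallskip
ii) \emph{Assume that $\overline D=H$ is irreducible.} Then $\nu$ has positive
degree. Choose a metric of positive curvature on it, and consider the function
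$v\mapsto-\log\|v\|^2+\|v\|^2$ near the zero section. By Subsection \ref{cone}
and Lemma \ref{family}, there is an end function $\rho$ on $U$ such that
$Y(\rho)$ is the circle bundle of $\nu$, with the contact structure defined by
the Chern connection. The Reeb orbits of the connection form are the Seifert
fibers.

A finite cover of $Y(\rho)$ is again an orbifold circle bundle with a
connection of nowhere vanishing curvature. It is the strictly pseudoconvex
boundary of a holomorphic orbifold disc bundle, whose singularities we can
resolve. So it is tight by (F2).

Since $D$ is not a chain of rational curves, $H$ has positive genus or at
least three cone points. Its orbifold fundamental group, which is a quotient
of $\pi(U)$, is therefore not cyclic. The Euler number of the fibration is not
zero. So either $\pi(U)$ is finite, or $Y$ is aspherical and all the fibers
have infinite order in $\pi(U)$. This proves the remaining assertions.
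\end{proof}

\begin{proposition}\label{twigs}
If $U$ has a ruled completion in which every $B_j$ is a twig, then $U$ is
universally tight at infinity.
\end{proposition}

\begin{proof}
By Subsection \ref{cone} and Lemmas \ref{rho} and \ref{family}, we may replace
$U$ by the total space of $\nu^{-1}$ over the open orbifold curve $C$. As
$\mu_H$ is null-homotopic in $Y$, the group $\pi_1(Y)$ is the orbifold
fundamental group of $C$, in accordance with \eqref{sum}. This group is
virtually free. So every finite cover of $Y$ is dominated by one which comes
from a finite orbifold cover $C'\to C$, where $C'$ has no cone point. The
latter cover bounds a strictly pseudoconvex domain in a line bundle over $C'$,
so it is tight by (F2). Any cover which it dominates is then tight.
\end{proof}

\begin{para}\label{covers}{\bf Finite covers of a ruled end.}
Let $(S,D)$ be any ruled completion. Let $N$ be a tubular neighborhood of $D$,
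in which we contract each $B_j$ to the point $P_j$. A finite quotient $G$ of
$\pi(U)$ defines a cover $\widetilde Y$ of $Y$. By the Grauert--Remmert
theorem, it also defines a Galois cover $\widetilde N\to N$, with
$\widetilde N$ normal.

As $\mu_H=1$ in $\pi(U)$, this cover is ramified only over the curves $F_i$
and the points $P_j$. Near $F_i$, it is obtained by a base change
$w\mapsto w^n$. So $\widetilde N$ is smooth except over the $P_j$. The
preimage of $\bigcup F_i$ is a set $\mathcal F$ of disjoint smooth rational
curves of square $0$. Each of them meets the preimage $\widetilde H$ of $H$
transversally in one point, and each component of $\widetilde H$ meets one of
them.

Let $G_j$ be the image of $\pi_1(L_j)$ in $G$. At a point over $P_j$, the link
of $\widetilde N$ is the Galois cover of $L_j$ with group $G_j$. The number of
branches of $\widetilde H$ at this point is the index in $G_j$ of the cyclic
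subgroup generated by the knot $H\cap L_j$.
\end{para}

\begin{lemma}\label{branches}
If $\widetilde H$ has at least two branches at a point $\widetilde P$ lying
over some $P_j$, then $\widetilde Y$ is overtwisted.
\end{lemma}

\begin{proof}
Take a resolution, with centers over the $P_j$, in which the preimage of $D$
has simple normal crossings. The first branch at $\widetilde P$ lies on a
component $H_1$, and its strict transform meets an exceptional curve $E$. Blow
up this crossing and call $T$ the new curve. Let $\widetilde D$ be the total
divisor. Thus $T^2=-1$, and $T$ meets only $H_1$ and $E$.

\smallskip\noindent
{\bf Claim.} There is a $\mathbb Q$-divisor $A$ with support $\widetilde D$
and positive coefficients, such that $A\cdot C>0$ for every component $C$ and
the coefficients of $T$ and $E$ are both equal to $1$.
\smallskip

Let $\mathcal R$ be the set of components which can be joined to $\mathcal F$,
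in the dual graph, by a path avoiding $T$ and $E$. For $C\in\mathcal R$, let
$d(C)$ be the least length of such a path. Every component of $\widetilde H$
belongs to $\mathcal R$, with $d=1$. The exceptional curves over
$\widetilde P$ other than $T$ form a connected set, which contains $E$ and
meets the second branch. Hence $E$ meets a curve of $\mathcal R$.

Let $\mathcal R'$ be the set of the remaining components other than $T$ and
$E$. For $C\in\mathcal R'$, let $e(C)$ be its distance to $E$. A shortest path
from $C$ to $E$ stays in $\mathcal R'$ until it reaches $E$. Choose a rational
number $\epsilon>0$ such that $1+\epsilon C^2>0$ for every component $C$, and
put
$$A=T+E+\sum_{C\in\mathcal R'}\epsilon^{e(C)}C
+M\sum_{C\in\mathcal R}\epsilon^{d(C)}C .$$
A curve $C$ in $\mathcal R'$ or in $\mathcal R\setminus\mathcal F$ has a
neighbor whose coefficient is $1/\epsilon$ times its own, so $A\cdot C>0$. For
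$C\in\mathcal F$ we have $A\cdot C=M\epsilon$. We also have
$A\cdot T=-1+1+M\epsilon$. Finally $A\cdot E>0$ for $M$ large, because $E$
meets a curve of $\mathcal R$. This proves the claim.

\smallskip
Let $\rho$ be the end function associated with $A$ by Lemma \ref{rho}. In the
neck of $Y_c$ at $T\cap E$, consider the torus $b|z|^2=b'|w|^2$. By
\eqref{alpha}, the restriction of $\alpha$ to this torus is a non-zero
multiple of $d\arg z+d\arg w$. So the torus is foliated by closed Legendrian
curves of class $\mu_T-\mu_E$. Let $\Lambda$ be one of them. The contact
planes are transverse to the torus, so the contact framing of $\Lambda$ is the
framing given by the torus.

As $T$ comes from the blow-up of $H_1\cap E$, we have $\mu_T-\mu_E=\mu_{H_1}$.
Slide $\Lambda$ through the thickened torus lying over $T$, and then through
fibers of the piece lying over $H_1$. It arrives on the boundary of the solid
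torus lying over a curve of $\mathcal F$. There it bounds a meridian disc, and
its framing is still given by the boundary torus. So $\Lambda$ is a Legendrian
unknot with Thurston--Bennequin invariant $0$. By (F1), $Y(\rho)$ is
overtwisted.

The pull-back of an end function of $U$ is another end function for
$\widetilde D$. By Proposition \ref{indep}, $\widetilde Y$ is overtwisted.
\end{proof}

\begin{lemma}\label{noether}
If $U$ is universally tight at infinity, then every $B_j$ is a twig.
\end{lemma}

\begin{proof}
By \eqref{sum}, each finite quotient of $\pi_1(L_j)$ is a quotient of
$\pi(U)$. By Lemma \ref{branches}, it is generated by the knot $H\cap L_j$, so
it is cyclic. A finitely generated residually finite group whose finite
quotients are all cyclic is abelian, and then cyclic. As $H_1(L_j)$ is finite,
$\pi_1(L_j)$ is finite cyclic.

Take $G=\prod_j\pi_1(L_j)$. The links of the points of $\widetilde N$ over the
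$P_j$ are simply connected, so $\widetilde N$ is smooth by \cite{Mu}. The
curve $\widetilde H$ is connected, and it is unibranch at every point by Lemma
\ref{branches}. Hence it is irreducible. Let $\tilde g$ be its geometric
genus, let $\delta$ be the sum of the $\delta$-invariants of its singular
points, and let $\tilde k$ be the number of curves in $\mathcal F$. We show
that $\delta=0$.

Formula \eqref{sum}, applied to an embedded resolution of $\widetilde H$,
shows that $\widetilde Y$ is a connected sum of $b=2\tilde g+\tilde k-1$
copies of $\Sp^1\times\Sp^2$. It is tight, so by (F3) it bounds a Stein domain
$W$ made of a ball and $b$ one-handles. Glue $W$ to the compact neighborhood
$V$ of $\widetilde H\cup\mathcal F$ bounded by $\widetilde Y$. Along
$\widetilde Y$, both complex tangent bundles are the sum of the contact plane
and a trivial line. We thus obtain a closed almost complex $4$-manifold $X$,
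with
$$\chi(X)=(2-2\tilde g+\tilde k)+(1-b)=4-4\tilde g .$$

Since $H_2(X,V)\cong H^2(W)=0$, the group $H_2(X)$ is generated by
$\widetilde H$ and the curves $\widetilde F\in\mathcal F$. These last curves
have the same intersection numbers with all the generators, so they have the
same rational class. Hence $(\widetilde H,\widetilde F)$ is a basis of
$H_2(X,\mathbb Q)$, with $\widetilde F^2=0$ and
$\widetilde F\cdot\widetilde H=1$. In particular, $\sigma(X)=0$. The
adjunction formula in $\widetilde N$ gives
$$c_1\cdot\widetilde F=2,\qquad
c_1\cdot\widetilde H=\widetilde H^2+2-2\tilde g-2\delta .$$
So $c_1$ is dual to
$2\widetilde H+(2-2\tilde g-2\delta-\widetilde H^2)\widetilde F$, and
$c_1^2=8(1-\tilde g-\delta)$. The identity $c_1^2=2\chi+3\sigma$, valid on any
closed almost complex $4$-manifold, yields $\delta=0$.

Thus $\widetilde H$ is smooth. At a point over $P_j$, the cyclic group $G_j$
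acts on a smooth germ, freely off this point, and it preserves $\widetilde H$.
In suitable coordinates the action is diagonal and $\widetilde H$ is an axis.
The minimal resolution of such a quotient is a chain, and the image of the
axis meets it at one end. This minimal resolution is $B_j$, so $B_j$ is a
twig.
\end{proof}

Theorem \ref{tight} follows from Propositions \ref{rigid} and \ref{twigs} and
Lemma \ref{noether}. \hfill$\Box$

\begin{remark}
For the surface $xy^2=z^2-1$, we have $g=0$ and $k=m=1$, and $B_1$ is a chain
of three $(-2)$-curves with $H$ attached to the middle one. In the cover with
group $\Z/4$, the curve $\widetilde H$ has a node. So Lemma \ref{branches}
applies.
\end{remark}

\section{A contact characterization of the Makar-Limanov classes}

\begin{theorem}\label{classes}
Let $U$ be a smooth affine surface.
\begin{enumerate}
\item $U$ is of class $\ML_0$ if and only if it is universally tight at
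infinity and $\pi(U)$ is finite cyclic.
\item $U$ is of class $\ML_2$ if and only if it is universally tight at
infinity and $\pi(U)$ is neither cyclic nor a non-trivial free product.
\end{enumerate}
\end{theorem}

\begin{proof}
If $U$ is of class $\ML_0$, it satisfies the condition in (1) by Propositions
\ref{giz} and \ref{twigs} and formula \eqref{sum}. If it is of class $\ML_2$,
it satisfies the condition in (2) by Proposition \ref{rigid}. The two
conditions exclude each other. So it suffices to show that a surface of class
$\ML_1$ satisfies neither.

Suppose that such a surface satisfies one of them, and take a ruled
completion. The group $\pi(U)$ is neither $\Z$ nor a non-trivial free product.
As the groups $\pi_1(L_j)$ are non-trivial, \eqref{sum} forces $g=0$, $k=1$
and $m\leq1$. By Theorem \ref{tight}, $B_1$ is a twig if it is present.
Proposition \ref{giz} then shows that $U$ is of class $\ML_0$, a
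contradiction.
\end{proof}

\begin{para}\label{symp}
Let $\rho$ be a strictly plurisubharmonic exhaustion of $U$ with compact
critical set. A large sublevel set, with the form $\lambda=-d\rho\circ J$, is
a Liouville domain. Its completion $\widehat U$ does not depend on $\rho$, up
to exact symplectomorphism (\cite{EG}, \cite[Chapter 11]{CE}). We call $U$ and
$U'$ \emph{symplectomorphic} if $\widehat U$ and $\widehat U'$ are. The
symplectomorphism can then be chosen exact \cite[Lemma 11.2]{CE}.

The high levels of any end function $\rho'$ are levels of such an exhaustion.
Indeed, fix a large $c$. Choose a convex increasing function $h$ with
$h(c)<\min\rho$ and $h(\rho')>\rho+1$ on $\{\rho'\geq c+1\}$. On
$\{\rho'\geq c\}$, replace $\rho$ by a regularized maximum of $\rho$ and
$h(\rho')$.
\end{para}

\begin{theorem}\label{invariance}
If two smooth affine surfaces $U$ and $U'$ are biholomorphic or
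symplectomorphic, they belong to the same class $\ML_i$. In particular, $U$
has a non-trivial $\Ga$-action if and only if $U'$ has one, and $\ML(U)=\C$ if
and only if $\ML(U')=\C$.
\end{theorem}

\begin{proof}
For biholomorphic surfaces, this follows from Proposition \ref{indep} and
Theorem \ref{classes}.

Assume that $U$ and $U'$ are symplectomorphic, and identify $\widehat U$ with
$\widehat U'$ so that $\lambda=\lambda'+df$. Let $W$ and $W'$ be Liouville
domains for $U$ and $U'$, with boundaries $Y$ and $Y'$. Expanding $W'$ by its
Liouville flow, we may assume that it contains $W$ in its interior. Let $Z$ be
the closure of $W'\setminus W$, and let $\chi$ be a function equal to $1$ near
$Y$ and to $0$ near $Y'$. The form $\lambda'+d(\chi f)$ makes $Z$ an exact
cobordism with concave boundary $Y$ and convex boundary $Y'$. By the argument
of Subsection \ref{ends}, $Z$ is an $h$-cobordism. So $\pi(U)\cong\pi(U')$,
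and every finite cover of $Y'$ extends to $Z$.

Suppose that the classes differ. By Theorem \ref{classes}, after exchanging
the surfaces if necessary, $U$ is of class $\ML_0$ or $\ML_2$ and $U'$ is not
universally tight at infinity. Then a finite cover $\widetilde Z$ of $Z$ has
an overtwisted convex boundary.

If $\pi(U)$ is infinite, $U$ is of class $\ML_2$. By Proposition \ref{rigid}
and Subsection \ref{symp}, we can choose $W$ so that $Y$ has a contact form
with no contractible closed Reeb orbit. Its lift to the concave boundary of
$\widetilde Z$ contradicts (F5).

If $\pi(U)$ is finite, we take for $\widetilde Z$ the universal cover. Its
concave boundary is a tight $3$-sphere, which bounds a Stein ball by (F3).
Gluing this ball to $\widetilde Z$ gives a symplectic filling of an
overtwisted manifold, and this contradicts (F2).
\end{proof}

\end{document}
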